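\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\val}{\operatorname{val}}
\title{\textbf{A Completeness Theorem for Gaussoids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
No finite list of inference rules describes conditional independence among Gaussian random variables. We prove that a finite list does suffice if the rules may mention signs of partial correlations and are combined with the copy lemma of Zhang and Yeung. Namely, there is a constant $k$ such that an oriented gaussoid is realizable if and only if it can be glued to copies of itself indefinitely without creating a non-realizable minor on at most $k$ elements. This characterizes the realizable gaussoids and gives a complete calculus for Gaussian conditional independence. The proof builds an ordered field out of sign patterns. Without signs, the statement is false for every~$k$.
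\end{abstract}

\section{Introduction}

Gaussoids model the conditional independence (CI) statements that hold among jointly normal random variables. Let $\Sigma$ be a positive definite covariance matrix indexed by a finite set $N$. The variables $i$ and $j$ are independent given $K$ exactly when the almost-principal minor $a_{ij|K}=\det\Sigma_{iK,jK}$ vanishes. Ln\v{e}ni\v{c}ka and Mat\'u\v{s} \cite{LM} defined a {\em gaussoid} as a set of symbols $a_{ij|K}$ that obeys four rules, each involving three variables and an arbitrary conditioning set. It is {\em realizable} if it consists of the vanishing almost-principal minors of some positive definite $\Sigma$. Boege, D'Al\`i, Kahle and Sturmfels \cite{BDKS} developed the geometry of these objects and introduced {\em oriented gaussoids}, which also record the signs of the minors. The question that guides their work is which gaussoids are realizable.

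Much of what is known about this question is negative. Sullivant \cite{Sul} and \v{S}ime\v{c}ek \cite{Sim} showed that no finite list of CI rules answers it. Boege proved that the gaussoid axioms imply all valid rules with two antecedents \cite{Bant}, but that the general implication problem is as hard as the existential theory of the reals \cite{Binc}. Real algebra supplies certificates of non-realizability \cite[\S 4]{BDKS}, but these are polynomial identities rather than deductions about independence.

Information theory has a standard way of getting more out of given axioms. The {\em copy lemma} of Zhang and Yeung \cite{ZY,DFZ} glues a distribution to a conditionally independent copy of itself, and one then applies the axioms to the larger system. Mat\'u\v{s} \cite{Mat} formalized this as {\em self-adhesivity}. Boege \cite{Bsa} carried the method over to Gaussians, combined it with orientability, and considered its infinite iteration. That work is the closest to ours. It yields necessary conditions for realizability: of the $508{,}817$ isomorphism classes of gaussoids on five elements, $175{,}215$ are orientable, and $168{,}010$ of these survive one round of gluing. We prove that, for a suitable finite list of sign rules, the iterated condition is also sufficient.

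Here are the definitions. A {\em sign pattern} on $N$ assigns to each symbol $a_{ij|K}$ a sign $[ij|K]=[ji|K]\in\{0,\pm1\}$. A {\em realization} is a positive definite matrix whose minors have these signs. For disjoint $A,C\subseteq N$, the signs $[ij|K\cup C]$ with $\{i,j\}\cup K\subseteq A$ form a pattern on $A$, called a {\em minor}. Minors of gaussoids are defined in the same way. For $k\geq3$ we set
\begin{align*}
\cO_k&=\{\text{sign patterns whose minors on at most $k$ elements are realizable}\},\\
\cZ_k&=\{\text{zero sets of patterns in $\cO_k$}\},\\
\cU_k&=\{\text{gaussoids whose minors on at most $k$ elements are realizable}\}.
\end{align*}
The classes $\cO_k$ and $\cU_k$ are defined by finitely many rules of the same shape as the gaussoid axioms. By \cite[\S 5]{BDKS}, the class $\cO_3$ consists of the oriented gaussoids, and so $\cZ_3$ consists of the orientable gaussoids.

Let $N=L\sqcup M$, and let $M'$ be a new set in bijection with $M$. A {\em gluing} of a gaussoid $\cG$ along $L$ is a gaussoid on $N\sqcup M'$ that restricts to $\cG$ on $N$, restricts to the relabeled $\cG$ on $L\cup M'$, and contains $a_{ij|L}$ for all $i\in M$ and $j\in M'$. A gluing of a sign pattern is an extension of it whose zero set is a gluing of its zero set. Realizable objects have realizable gluings \cite[\S 3]{Bsa}, given by the positive definite matrix
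\begin{equation}\label{eq:glue}
\begin{pmatrix}\Sigma_{LL}&\Sigma_{LM}&\Sigma_{LM}\\ \Sigma_{ML}&\Sigma_{MM}&\Gamma\\ \Sigma_{ML}&\Gamma&\Sigma_{MM}\end{pmatrix},
\qquad \Gamma=\Sigma_{ML}\Sigma_{LL}^{-1}\Sigma_{LM}.
\end{equation}
For a class $\mathcal{C}$, put $\mathcal{C}^0=\mathcal{C}$, and let $\mathcal{C}^{r+1}$ consist of the members of $\mathcal{C}^r$ that have a gluing in $\mathcal{C}^r$ along every subset. The limit $\mathcal{C}^\omega=\bigcap_r\mathcal{C}^r$ is the iterated self-adhesion of \cite[\S 4]{Bsa}.

\begin{theorem}\label{thm:main}
There is a constant $k$ such that, on every finite ground set,
\begin{itemize}
\item[(a)] an oriented gaussoid is realizable if and only if it lies in $\cO_k^\omega$;
\item[(b)] a gaussoid is realizable if and only if it lies in $\cZ_k^\omega$.
\end{itemize}
\end{theorem}

There are only finitely many patterns on $N$. Hence every Boolean combination of conditions $a_{ij|K}=0$, $a_{ij|K}>0$ and $a_{ij|K}<0$ that holds for all Gaussians already holds on $\cO_k^r$ for some $r$. In other words, it follows from one fixed finite list of rules by finitely many uses of the copy lemma. Membership in $\cO_k^r$ is a satisfiability problem, so the SAT approach of \cite{BDKS,Bsa} extends to a hierarchy that converges to realizability. There is no such calculus for random variables with finitely many states, since their counterexamples can be enumerated while their implication problem is undecidable \cite{KY,Li}.

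The value of $k$ that comes out of our proof is very large, and we have not estimated it. We do not know whether $k=3$ works. On the other hand, both ingredients of the theorem are necessary. Example~\ref{ex:need} shows this for gluing, and our second result shows it for signs. It singles out the oriented gaussoids of \cite{BDKS} as the setting in which the copy lemma is complete.

\begin{theorem}\label{thm:signs}
For every $k$, the class $\cU_k^\omega$ contains a non-realizable gaussoid.
\end{theorem}

The proof of Theorem~\ref{thm:main} is a coordinatization in the spirit of von Staudt, with gluing in place of the ruler. In Section~\ref{s:closed} we pass to an infinite pattern that is closed under gluing. Section~\ref{s:conc} turns gluing into exact operations on concentration matrices, and Section~\ref{s:arith} uses these to add, multiply and compare numbers. In Section~\ref{s:io} we feed covariances into such computations and record the result in $25$ variables. These records form an ordered field, over which the pattern is realized in Section~\ref{s:real}. Section~\ref{s:signs} proves Theorem~\ref{thm:signs}.

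\section{Copies and Closed Systems}\label{s:closed}

We identify indices with centered Gaussian variables. We write $\Sigma_V$ for the covariance matrix of $V$, and $\Sigma_{V|C}$ for its covariance matrix given $C$. We first check that local rules alone are never enough, even with signs.

\begin{example}\label{ex:need}
Let $x,y,e_1,\ldots,e_{2k}$ be independent standard variables and put $s_i=\alpha_ix+(\delta_i/\alpha_i)y+e_i$. Here the $\alpha_i$ are generic, the $s_i$ are split into two blocks $A,B$ of size $k$, and $\delta=(1,\ldots,1,1-k)$ on each block. For a set $S$ of $s_i$'s, the off-diagonal entry of $(\Sigma_{\{x,y\}|S})^{-1}$ is $\delta(S)=\sum_{s_i\in S}\delta_i$. The vanishing minors are the $a_{s_is_j|K}$ with $x,y\in K$ and the $a_{xy|S}$ with $\delta(S)=0$.

Change the single sign $[xy|A\cup B]$ from $0$ to $+1$. A minor on at most $k$ elements that contains this sign is realized by decreasing $\delta_1$ slightly, because $\delta(S)\neq0$ for $0<|S|<k$. So the new pattern lies in $\cO_k$. Its zero set is not realizable. Indeed, whenever the $s_i$ are independent given $x,y$, the off-diagonal entry above is a constant plus an additive function of $S$. If it vanishes for $\emptyset$, $A$ and $B$, then it vanishes for $A\cup B$. \hfill$\diamondsuit$
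\end{example}

A {\em $k$-closed system} is a countable set $\Omega$ with signs $[ij|K]$, for finite $K$, such that:
\begin{itemize}
\item[(C1)] The pattern on each finite subset of $\Omega$ lies in $\cO_k$.
\item[(C2)] Let $L,M$ be disjoint subsets of a finite set $U\subset\Omega$. Then there is a set $M'\subset\Omega\setminus U$ with $[ij|L]=0$ for all $i\in U\setminus L$ and $j\in M'$, together with a bijection $M\to M'$ that identifies the zero sets on $L\cup M$ and $L\cup M'$.
\end{itemize}
We call $M'$ a {\em copy of $M$ over $L$}.

\begin{lemma}\label{lem:closure}
Every pattern in $\cO_k^\omega$ is the restriction of a $k$-closed system. Every gaussoid in $\cZ_k^\omega$ is the zero set of such a restriction.
\end{lemma}

\begin{proof}
A member of $\mathcal{C}^\omega$ has finitely many gluings along $L$, and the classes $\mathcal{C}^r$ decrease. So one of these gluings lies in $\mathcal{C}^\omega$. We may thus glue forever, and we schedule the steps so that we glue along each finite subset of the union infinitely often. This gives (C2). In the case of gaussoids, each stage has a finite nonempty set of orientations in $\cO_k$. K\"onig's lemma selects compatible ones.
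\end{proof}

Let $\Omega$ be $k$-closed and $v\in\Omega$. The signs $[ij|K\cup v]$ define a system $\Omega/v$ on $\Omega\setminus v$. It is again $k$-closed, since we can copy over $L\cup v$.

Call $i$ and $j$ {\em correlated} if $[ij]=[ij|\emptyset]$ is nonzero. Connected subsets and components of $\Omega$ refer to this graph. If $\Omega_0$ is a component, $i,i'\in\Omega_0$ and $j\notin\Omega_0$, then
\begin{equation}\label{eq:components}
[ij|K]=0\qquad\text{and}\qquad[ii'|K]=[ii'|K\cap\Omega_0].
\end{equation}
This follows by induction on $|K|$ from a rule that is valid on three variables: if $[iv|K]=0$ then $[ij|K\cup v]=[ij|K]$.

Suppose $v\in U$ is correlated with some element. Copying that element over $\{v\}$ gives a new element $w$ with $[vw]\neq0$ and $[uw|v]=0$ for all $u\in U\setminus v$. We call $w$ a {\em child} of $v$. In every realization of $U\cup w$ we have $w=\gamma v+e$, where $\gamma\neq0$ and $e$ is independent of $U$. The signs say nothing about the size of $\gamma$ relative to $e$. This illustrates our main difficulty: a copy has the same zeros as its original, but in general not the same distribution.

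\begin{lemma}\label{lem:diameter}
If $k\geq6$ then each component of $\Omega$ has diameter at most two.
\end{lemma}

\begin{proof}
Suppose $x,u,v,y$ is a shortest path. Let $w$ be a child of $u$, let $q$ be a copy of $u$ over $\{v,w\}$, and realize these six elements. Then $q=\alpha w+\beta v+e$ with $e$ independent of the other five. The signs $[uw|v]$ and $[uv|w]$ are nonzero. Hence so are $[qw|v]$ and $[qv|w]$, and therefore $\alpha\beta\neq0$. Now $x$ is correlated with $w$ but not with $v$, and $y$ with $v$ but not with $w$. So $q$ is correlated with both $x$ and $y$, a contradiction.
\end{proof}

\section{Concentration Matrices}\label{s:conc}

The following conventions apply in Sections~\ref{s:conc}--\ref{s:io}. We work in a component, with at least two elements, of a $k$-closed system. A {\em construction} enlarges a finite set $U$ by repeated use of (C2), always relative to all elements obtained so far. Its choices depend only on signs. The number of new elements is bounded in terms of the combinatorial data of the construction, independently of $\Omega$ and $k$. We assume that $k$ is at least the final size of $U$. All matrices are computed from an {\em arbitrary} realization $\Sigma$ of the final set, and we say that this set {\em forces} the properties that hold for every such $\Sigma$. We shall rescale some new variables by nonzero factors. These factors depend on $\Sigma$, but their signs do not.

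A {\em state} is a pair $(V,C)$ of disjoint subsets of $U$. Its matrix is the concentration matrix $\Lambda=(\Sigma_{V|C})^{-1}$. Before rescaling, the sign of $\Lambda_{ij}$ is $-[ij|(V\cup C)\setminus\{i,j\}]$. So the signs of the entries of $\Lambda$ are forced. We regard $V$ as the vertex set of a graph, where $i$ and $j$ are {\em adjacent} if $\Lambda_{ij}\neq0$. A {\em leaf} is a vertex with exactly one neighbor. There are three basic moves.
\begin{itemize}
\item {\em Delete} $v$, by moving it from $V$ to $C$. This removes its row and column from $\Lambda$.
\item {\em Eliminate} $v$, by dropping it from $V$. This replaces $\Lambda_{ij}$ with $\Lambda_{ij}-\Lambda_{iv}\Lambda_{vj}/\Lambda_{vv}$.
\item {\em Sprout} at $v$, by adding a child $w=\gamma v+e$ to $V$. This attaches a leaf to $v$ and adds $\gamma^2/{\rm Var}(e)$ to $\Lambda_{vv}$. No other entry changes.
\end{itemize}
Adding variables to $U$ does not affect earlier states, so we may always return to one of them.

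The next lemma makes copies exact. It rests on the classical fact from factor analysis that three indicators identify a latent variable \cite{AR}.

\begin{lemma}\label{lem:twin}
Let $(V,C)$ be a state with $V=L\sqcup M\sqcup W$, where $W$ consists of leaves attached to $M$, at least three at each vertex of $M$. Let $M'$ be a copy of $M$ over $L\cup W\cup C$. After rescaling $M'$, the vectors $(L,W,M)$ and $(L,W,M')$ have the same covariance matrix given $C$. The state $(L\cup M\cup M',\,C\cup W)$ has the matrix
\begin{equation}\label{eq:dup}
\begin{pmatrix}\Lambda_{LL}+\Delta&\Lambda_{LM}&\Lambda_{LM}\\ \Lambda_{ML}&\Lambda_{MM}&0\\ \Lambda_{ML}&0&\Lambda_{MM}\end{pmatrix},
\end{equation}
where $\Delta=\Lambda_{LM}\Lambda_{MM}^{-1}\Lambda_{ML}$.
\end{lemma}

\begin{proof}
Let $\rho$ denote correlation given $C$. A leaf $w$ at $m$ satisfies $\rho_{wm}\neq0$ and $\rho_{wv}=\rho_{wm}\rho_{mv}$ for all $v\in V\setminus w$. Being a leaf is a property of the zero set, so the same relations hold with $M'$ in place of $M$. If $w_1,w_2,w_3$ are leaves at $m$, then
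\[
\rho_{w_1m}^2\,=\,\rho_{w_1w_2}\rho_{w_1w_3}/\rho_{w_2w_3}\,=\,\rho_{w_1m'}^2 .
\]
Rescale $m'$ so that $\rho_{w_1m'}=\rho_{w_1m}$ and $m,m'$ have the same variance given $C$. The sign of the factor is $[w_1m|C][w_1m'|C]$. The relations above express every correlation on $V$ in terms of the numbers $\rho_{w_1m}$ and the correlations on $L\cup W$. This proves the first claim. Given $C\cup W$, the density of $(L,M,M')$ is $p(L,M)\,p(L,M')/p(L)$, and $L$ has concentration matrix $\Lambda_{LL}-\Delta$. This gives \eqref{eq:dup}.
\end{proof}

By \eqref{eq:components}, the set $M'$ lies in our component. The lemma uses up the leaves $W$, and sprouting new ones would disturb the diagonal. We therefore supply all leaves in advance.

\begin{lemma}\label{lem:arm}
Fix $r$. At the cost of changing the diagonal of $\Lambda$ once, any state can be {\em armed} so that we can afterwards perform any sequence of basic moves and at most $r$ duplications. Here, {\em duplicating} $M\subseteq V$ replaces $\Lambda$ with \eqref{eq:dup}, where $L=V\setminus M$ and $\Delta$ is some symmetric matrix with $\Delta_{uv}=0$ unless both $u$ and $v$ are adjacent to $M$.
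\end{lemma}

\begin{proof}
Sprout three leaves at every vertex. Do this $r$ times in all, each time including the vertices added before. Each original vertex now carries a tree with $r$ generations. We keep the trees in the state, but from now on $V$ and $\Lambda$ refer only to their roots. To delete or eliminate a root, we first delete the rest of its tree. To sprout a new root, we add a child and grow a tree on it. These moves act on $\Lambda$ as before.

To duplicate $M$, let $W$ be the union of the youngest generations of its trees, and let $\widehat M$ be the rest of these trees, including $M$. Each vertex of $\widehat M$ has three leaves in $W$, so Lemma~\ref{lem:twin} applies. The correction term is supported on the neighbors of $\widehat M$ outside $W$, and these are the roots adjacent to $M$. The trees on $M$ lose one generation, and $M'$ carries identical trees.
\end{proof}

\begin{remark}\label{rem:delta}
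In two cases the proof gives more information on $\Delta$.
\begin{itemize}
\item[(a)] After a duplication, the involution that swaps $M$ and $M'$, with their trees, preserves the whole matrix. If we next duplicate a set that is invariant under this involution, then the new $\Delta$ is invariant as well.
\item[(b)] The last duplication in a sequence can be made {\em exact}, meaning $\Delta=\Lambda_{LM}\Lambda_{MM}^{-1}\Lambda_{ML}$. To do so, first prune each tree on $M$ to its root and three leaves.
\end{itemize}
\end{remark}

\section{Arithmetic}\label{s:arith}

In this section all states are armed for as many duplications as we need. A {\em register} is a state whose vertices are two {\em hubs} $x,z$ and pairwise non-adjacent {\em spokes} $y_0,\ldots,y_m$, such that
\[
\Lambda_{y_ay_a}=d\qquad\text{and}\qquad\Lambda_{xy_a}=h\neq0
\]
do not depend on $a$. The register {\em stores} the numbers $f_a=\Lambda_{zy_a}$.

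Given vertices $x,z$ of any state and a set $S$ of other vertices, we put
\[
\kappa(S)\,=\,\Lambda_{xz}-\Lambda_{xS}\Lambda_{SS}^{-1}\Lambda_{Sz}.
\]
This is the entry between $x$ and $z$ after $S$ is eliminated.

\begin{lemma}\label{lem:store}
For any such sets $S_0,\ldots,S_m$ we can construct a register that stores the numbers $\kappa(S_0),\ldots,\kappa(S_m)$.
\end{lemma}

\begin{proof}
Let $I=V\setminus\{x,z\}$. Duplicate $I\cup z$ repeatedly, each time deleting the copy of $z$. This attaches blocks $I_0,\ldots,I_m$ to $x$ alone, and among the old entries it changes only $\Lambda_{xx}$. Sprout $\tilde x$ at $x$. Now duplicate $M=x\cup I\cup I_0\cup\cdots\cup I_m$ until there are $m+1$ versions of it. The corrections affect only the block on $\{\tilde x,z\}$.

Let $y_a$ be the vertex $x$ in version $a$. In that version, eliminate $S_a$ in $I$, eliminate the copy of $S_b$ in $I_b$ for each $b\neq a$, and delete all other vertices except $y_a$. Then $\Lambda_{zy_a}=\kappa(S_a)$. The entry $\Lambda_{\tilde xy_a}$ is unchanged, and the diagonal entry at $y_a$ has dropped by $\sum_{b=0}^m\Lambda_{xS_b}\Lambda_{S_bS_b}^{-1}\Lambda_{S_bx}$. So we have a register with hubs $\tilde x,z$.
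\end{proof}

We do not control the entry between the hubs, so we compute up to an affine map. A register {\em holds} a list $t=(t_0,\ldots,t_m)$, with $t_0=0$ and $t_1=1$, if $f_a-f_0=\lambda t_a$ for some $\lambda\neq0$.

\begin{lemma}\label{lem:poly}
Let $P_1,\ldots,P_q$ be integer polynomials. From a register holding $t$ we can construct a register holding $(0,1,P_1(t),\ldots,P_q(t))$.
\end{lemma}

\begin{proof}
We begin with sums. Given finitely many integer linear forms $\ell_j$, choose an integer linear form $\ell$ such that all $\ell+\ell_j$ have nonnegative coefficients. Duplicate each spoke many times, which changes only the block on the hubs. Let $S_j$ contain as many versions of each spoke as $\ell+\ell_j$ prescribes. Then
\[
\kappa(S_j)\,=\,\Lambda_{xz}-(h/d)\,\ell(f)-(h/d)\,\ell_j(f).
\]
By Lemma~\ref{lem:store} we can store the numbers $\ell_j(f)$ up to a common invertible affine map. Taking forms in the differences $f_a-f_0$, we can hold any integer linear combinations of the $t_a$.

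For products, duplicate $\{x,y_0,\ldots,y_m\}$ three times, and mark the copies with primes. Among the old entries only $\Lambda_{zz}$ changes. We now use the pair $x,x'$ in the definition of $\kappa$, and the sets
\[
S_{ab}\,=\,\{z,\,y_a,\,y_b'\}\,\cup\,\{y_i'':i\neq a\}\,\cup\,\{y_i''':i\neq b\}.
\]
Put $g_a=\Lambda_{xz}-(h/d)f_a$. Eliminating the spokes in $S_{ab}$ joins $z$ to $x$ and $x'$ by the entries $g_a$ and $g_b$. It leaves at $z$ the diagonal entry $\theta=\Lambda_{zz}-(2/d)\sum_if_i^2>0$, which is independent of $a,b$. Hence $\kappa(S_{ab})=-g_ag_b/\theta$, and we can store these numbers. Now
\[
(g_a-g_0)(g_b-g_0)\,=\,(h\lambda/d)^2\,t_at_b
\]
is an integer linear form in the products $g_ig_j$. By the first part we can hold all $t_at_b$. Since $t_1=1$, iteration gives all monomials up to any degree. One more step of sums finishes the proof.
\end{proof}

\begin{lemma}\label{lem:sign}
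Given a register holding $t$, there is a construction that forces the signs of all $t_a$.
\end{lemma}

\begin{proof}
Since $t_a=(f_a-f_0)/(f_1-f_0)$, it suffices to force the sign of a difference $f_a-f_b$. For each difference we start again from the given register.

Sprout $w$ at $x$, and then $u$ at $w$. Put $\alpha=\Lambda_{xw}$, $\beta=\Lambda_{uw}$ and $\mu=\Lambda_{ww}$. Duplicate $\{w,u\}$ twice and delete the copies of $u$. This leaves vertices $w_1,w_2$ that are adjacent only to $x$, with the same entries $\alpha$ and $\mu$. Next duplicate everything except $u,z$, and mark the copies with a star. Then duplicate everything except $x,x^*$, and mark the copies with a bar. By Remark~\ref{rem:delta}(a), the diagonal entries at $x$ and $x^*$ are equal. Delete all vertices except
\[
x,\ x^*,\qquad u,\ w,\ w^*,\ w_1,\ w_2,\qquad \bar z,\ \bar y_a,\ \bar y_b^* .
\]
At this point the only neighbors of $u$ are $w$ and $w^*$.

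Duplicate $w$ exactly, as in Remark~\ref{rem:delta}(b), and delete both $w$ and its copy. This adds $\alpha\beta/\mu$ to $\Lambda_{ux}$ and $\alpha^2/\mu$ to $\Lambda_{xx}$. Then eliminate $w^*,w_1,w_2,\bar y_a,\bar y_b^*$. In total, the diagonal entries at $x$ and $x^*$ have both dropped by $\alpha^2/\mu+h^2/d$. So the block on $\{x,x^*\}$ is a positive definite matrix $\left(\begin{smallmatrix}p&q\\q&p\end{smallmatrix}\right)$. The vertices $u$ and $\bar z$ are not adjacent. Their entries towards $(x,x^*)$ are
\[
(\alpha\beta/\mu)\,(1,-1)\qquad\text{and}\qquad\bigl(e-(h/d)f_a,\ e-(h/d)f_b\bigr),
\]
where $e$ is the entry between the hubs of the register. Eliminating $x$ and $x^*$ gives
\[
\Lambda_{u\bar z}\,=\,\frac{\alpha\beta h\,(f_a-f_b)}{\mu\,d\,(p-q)}.
\]
The denominator is positive. The numbers $\Lambda_{u\bar z}$ and $\alpha,\beta,h\neq0$ are entries of matrices of states, so their signs are forced. Hence so is the sign of $f_a-f_b$.
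\end{proof}

\section{Input and Output}\label{s:io}

Arming a state changes its diagonal by unknown amounts. To compute with a covariance matrix, we must first move all information about it off the diagonal.

\begin{lemma}\label{lem:offdiag}
Let $T\subset\Omega$ be finite and connected, with $|T|\geq2$. We can construct a state with a connected graph, such that $\Sigma_T$ is given by a rational formula in the off-diagonal entries of $\Lambda$. The formula is compatible with rescaling the variables.
\end{lemma}

\begin{proof}
The graph of the state $(T,\emptyset)$ is connected, since the inverse of a block diagonal matrix is block diagonal. Sprout two sets $W_1,W_2$, each with three leaves at every vertex, and put $W_3=W_1\cup W_2$. The $T$-block of the matrix of $(T\cup W_j,\emptyset)$ is $B_j=\Sigma_T^{-1}+D_j$, where $D_j$ is diagonal and $D_3=D_1+D_2$. Thus
\[
\Sigma_T^{-1}\,=\,B_1+B_2-B_3 .
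\]
For $j=1,2,3$ let $T_j$ be a copy of $T$ over $W_j$, rescaled as in Lemma~\ref{lem:twin}. The joint density is $p(T,W_3)\prod_jp(T_j\,|\,W_j)$. Let $\Lambda$ be the matrix of the state $(T\cup W_3,\,T_1\cup T_2\cup T_3)$. It arises from the matrix of $(T\cup W_3,\emptyset)$ by adding $\Lambda_{W_jT}B_j^{-1}\Lambda_{TW_j}$ to the $W_j$-block, for each $j$. So its graph is connected. If $w,\tilde w$ are distinct leaves sprouted at $v,\tilde v\in T$, where $v=\tilde v$ is allowed, then
\[
\frac{\Lambda_{w\tilde w}}{\Lambda_{vw}\Lambda_{\tilde v\tilde w}}\ =\sum_{j\,:\,w,\tilde w\in W_j}(B_j^{-1})_{v\tilde v}.
\]
Taking $w\in W_1$ and $\tilde w\in W_2$ gives $B_3$. Taking both in $W_1$, or both in $W_2$, then gives $B_1$ and $B_2$.
\end{proof}

A function on a subset of $\RR^n$ is {\em piecewise rational} if there is a finite list of integer polynomials such that, wherever they all have prescribed signs, the function is a fixed quotient of two of them with nonzero denominator. Compositions of such functions are piecewise rational. A function on symmetric matrices is {\em invariant} if it is unchanged under $\Sigma\mapsto D\Sigma D$ for all invertible real diagonal $D$.

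\begin{lemma}\label{lem:read}
From an armed state with a connected graph we can construct a register holding a list $t$ with the following property. For some invertible real diagonal $D$, the off-diagonal entries of $D\Lambda D$ are piecewise rational functions of $t$. These functions depend only on the graph.
\end{lemma}

\begin{proof}
Sprout two leaves at each vertex of $V$, and call the enlarged set $V^+$. Fix $o\in V$ and sprout two more leaves $x,z$ at $o$. Choose a spanning tree of $V^+$ consisting of shortest paths from $o$. Each of these paths is an induced subgraph. Rescale the $V^+$-block of $\Lambda$ to a matrix $A$ that has the entry $1$ at $(o,o)$ and on all tree edges. For $o\in S\subseteq V^+$ put $t_S=(A_{SS}^{-1})_{oo}$. Then $t_{\{o\}}=1$, and
\[
\kappa(\emptyset)=0,\qquad\kappa(S)=-(\Lambda_{xo}\Lambda_{zo}/\Lambda_{oo})\,t_S .
\]
By Lemma~\ref{lem:store} we obtain a register that holds $0$ and all $t_S$.

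If $l,l'$ are the two leaves at $v\in V$, let $E_v=\{0,\ A_{ll}^{-1},\ A_{ll}^{-1}+A_{l'l'}^{-1}\}$. Let $X$ be the set of complex symmetric matrices that are supported on our graph and its diagonal, are normalized like $A$, have nonzero principal minors, and satisfy $|E_v|=3$ for all $v$. Our matrix lies in $X$. We claim that the map $A\mapsto(t_S)$ is injective on $X$.

For the tree path $S$ with vertices $o,v_1,\ldots,v_j$, we have the continued fraction
\[
1/t_S\,=\,1-1/\bigl(A_{v_1v_1}-1/(\,\cdots-1/A_{v_jv_j})\bigr).
\]
By induction on $j$, the list $t$ determines the diagonal of $A$, and hence the sets $E_v$. Now consider the matrix $G(\tau)=(A_{VV}-{\rm diag}(\tau))^{-1}$. Eliminating leaves shows that the values of $G_{oo}$ on the grid $\prod_vE_v$ are among the $t_S$. The function $G_{oo}$ is a quotient of polynomials of degree at most one in each $\tau_v$. Two such quotients that agree on the grid are equal, as one sees by cross-multiplying. So $t$ determines $G_{oo}$, and with it the derivatives $\partial G_{oo}/\partial\tau_v=G_{ov}^2$.

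Expand $G_{ov}$ as a power series in the $\tau_u^{-1}$. It is the negative of a sum over walks from $o$ to $v$, where each visit to $u$ contributes $\tau_u^{-1}$ and each step contributes an entry of $A$. Consider the product of the $\tau_u^{-1}$ along the tree path from $o$ to $v$. Since this path is induced, it is the only walk from $o$ with that monomial. So the monomial has coefficient $-1$ in $G_{ov}$, and coefficient $0$ in $G_{ou}$ for $u\neq v$. It follows that $t$ determines the vector $g=(G_{ov})_{v\in V}$, and that the entries of $g$ are linearly independent over $\CC$. The identity $A_{VV}\,g=e_o+{\rm diag}(\tau)\,g$ now determines $A_{VV}$. This proves the claim.

The set $X$ and the map are defined over $\QQ$. By injectivity, each entry of $A$ is fixed by all automorphisms of $\CC$ that fix $t$, so it lies in $\QQ(t)$. Apply this at the generic point of each $\QQ$-irreducible component of the closure of the image. We get a rational formula for $A$ on a dense open subset of that component. Noetherian induction on the remaining part of the image gives finitely many formulas on $\QQ$-constructible pieces.
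\end{proof}

A computation leaves its result in a state with a large conditioning set. We next record the result in a fixed number of variables, with no conditioning at all.

\begin{lemma}\label{lem:code}
There is an invariant piecewise rational function $\val$ on symmetric $25\times25$-matrices with the following property. From a register that holds numbers $P$ and $Q\neq0$ on distinct spokes, we can construct a $25$-tuple $c$ with $\val(\Sigma_c)=P/Q$.
\end{lemma}

\begin{proof}
Delete everything, including the trees, except the hubs and the spokes for $0,P,Q$. This gives a state $(V,C)$ with $|V|=5$. Writing $\eta=\Lambda_{zy}/\Lambda_{xy}$ for each spoke $y$, we have
\[
P/Q\,=\,(\eta_P-\eta_0)/(\eta_Q-\eta_0),
\]
which is an invariant rational function of $\Lambda$.

Let $W$ consist of three children of each element of $V$. They are leaves of the state $(V\cup W\cup C,\emptyset)$. Apply Lemma~\ref{lem:twin} to that state, with $L=C$ and $M=V$, to get a copy $V'$. The factor that rescales $v'$ equals $\Sigma_{vw}/\Sigma_{v'w}$, where $w\in W$ is the first child of $v$. After rescaling, $V$ and $V'$ are independent and identically distributed given $C\cup W$. Therefore $\Sigma_V-\Sigma_{VV'}=\Sigma_{V|C\cup W}$. Conditioning on $W$ adds the same diagonal matrix to $\Lambda$ as it adds to $\Sigma_V^{-1}$. Hence
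\[
\Lambda\,=\,(\Sigma_V-\Sigma_{VV'})^{-1}-(\Sigma_{V|W})^{-1}+\Sigma_V^{-1}.
\]
This recipe computes $P/Q$ from the covariance matrix of the $25$-tuple $c=(V,W,V')$, and it is invariant. We define $\val$ by the recipe, with the value $0$ if a division by zero occurs.
\end{proof}

A {\em code} is any $25$-tuple $c$ of elements of our component. Its value at a matrix $\Sigma$ is $c(\Sigma)=\val(\Sigma_c)$. The next result is all that we shall use from Sections~\ref{s:conc}--\ref{s:io}.

\begin{proposition}\label{prop:key}
Let $g$ be an invariant piecewise rational function on positive definite $m\times m$-matrices, where $m\geq2$. There is a number $b$, depending only on $g$, with the following property. Let $k\geq b$, and let $T$ be a connected ordered $m$-subset of a $k$-closed system. Then there are a set $U\supseteq T$ with $|U|\leq b$, a code $c$ in $U$, and $\sigma\in\{0,\pm1\}$, such that $U$ forces
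\[
c(\Sigma)=g(\Sigma_T)\qquad\text{and}\qquad{\rm sign}\,g(\Sigma_T)=\sigma .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:offdiag}, arm the resulting state, and apply Lemma~\ref{lem:read}. Since $g$ is invariant, $g(\Sigma_T)$ is a piecewise rational function of the list $t$ in the register. Evaluate the polynomials that describe this function by Lemma~\ref{lem:poly}, and force their signs by Lemma~\ref{lem:sign}. Then a single formula $g(\Sigma_T)=P(t)/Q(t)$ holds in all realizations, and its sign is forced. Lemma~\ref{lem:code} provides the code.

The polynomials depend only on $g$ and on the graph in Lemma~\ref{lem:offdiag}, which has $7m$ vertices. So there are finitely many possible sequences of moves. This bounds the number $r$ in Lemma~\ref{lem:arm}, and then the size of $U$.
\end{proof}

\section{Realizability}\label{s:real}

We now choose $k$. Let $\Omega_0$ be a component of a $k$-closed system, with $|\Omega_0|\geq2$. For codes $c_1,c_2,c_3$ and elements $x,y,v\in\Omega_0$, consider the following functions of $\Sigma$:
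\begin{equation}\label{eq:list}
\begin{gathered}
0,\quad 1,\quad c_1+c_2,\quad c_1c_2,\quad -c_1,\quad 1/c_1,\quad c_1-c_2,\quad c_1+c_2-c_3,\quad c_1c_2-c_3,\\
\rho_{xy}^2,\qquad c_1(\Sigma/v).
\end{gathered}
\end{equation}
Here $1/0$ means $0$, the number $\rho_{xy}$ is the correlation, and $\Sigma/v$ is the covariance matrix given $v$, where $v$ does not occur in $c_1$. By Lemma~\ref{lem:diameter}, the elements involved lie in a connected set $T$ with $2\leq|T|\leq200$. Each function in \eqref{eq:list} is an invariant piecewise rational function of $\Sigma_T$, and only finitely many such functions arise. Let $b\geq6$ be a bound in Proposition~\ref{prop:key} for all of them.

Call a property of $\Sigma$ {\em certified} if it is forced by a set of at most $b+1$ elements. We put $k=\nu(b+1)$. Realizing a union of forcing sets by (C1), we obtain:
\begin{equation}\label{eq:star}
\text{Any $\nu$ certified properties hold simultaneously for some positive definite matrix.}
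\end{equation}
Each use of \eqref{eq:star} below involves an absolutely bounded number of properties, and we take $\nu$ to be larger than these numbers. Thus $k$ is an absolute constant.

By Proposition~\ref{prop:key}, each function in \eqref{eq:list} is certified to equal the value of some code. It also has a certified sign, which is unique by \eqref{eq:star}. We define relations
\[
c_1\approx c_2,\qquad c_1>c_2,\qquad c_1+c_2\approx c_3,\qquad c_1c_2\approx c_3
\]
on codes by the certified signs of $c_1-c_2$, of $c_1+c_2-c_3$, and of $c_1c_2-c_3$.

\begin{lemma}\label{lem:field}
The codes in $\Omega_0$ modulo $\approx$ form an ordered field $\FF(\Omega_0)$.
\end{lemma}

\begin{proof}
Given a bounded number of instances of our relations, \eqref{eq:star} provides a matrix $\Sigma$ such that each instance holds for the codes if and only if it holds for their real values $c(\Sigma)$. Hence the codes satisfy every universal sentence of bounded length that is true in $\RR$. This shows that $\approx$ is an equivalence relation, that it is compatible with the other relations, and that sums and products are unique up to $\approx$. It also gives the commutative, associative and distributive laws and the axioms of order. For instance, associativity says that $c_1+c_2\approx c_4$, $c_2+c_3\approx c_5$ and $c_4+c_3\approx c_6$ imply $c_1+c_5\approx c_6$.

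The codes for the first six functions in \eqref{eq:list} provide zero, one, sums, products, negatives and inverses. That they satisfy the required relations follows from \eqref{eq:star}, applied also to their certified values.
\end{proof}

The same argument gives a transfer principle. Fix a quantifier-free formula $\Phi$ in the language of ordered rings, and substitute codes for its variables. Choose a code for the value in $\FF(\Omega_0)$ of each subterm, and apply \eqref{eq:star} to the relations among these codes. We obtain a matrix $\Sigma$ such that $\Phi$ holds in $\FF(\Omega_0)$ if and only if it holds for the values at $\Sigma$. We may also require a bounded number of further certified properties of $\Sigma$. We shall use this for finitely many formulas $\Phi$, none of which depends on $k$.

Let $r_{xy}\in\FF(\Omega_0)$ be the class of a code for $\rho_{xy}^2$. By transfer, $0\leq r_{xy}<1$, and $r_{xy}=0$ exactly when $[xy]=0$. Over the real closure of $\FF(\Omega_0)$ we define a symmetric matrix $s=s(\Omega_0)$ by
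\[
s_{xx}=1\qquad\text{and}\qquad s_{xy}=[xy]\sqrt{r_{xy}}\quad\text{for }x\neq y .
\]
For a component with one element we take the field $\QQ$ and the matrix $(1)$.

\begin{lemma}\label{lem:schur}
Let $v\in\Omega_0$. For each component $\Omega_1\subset\Omega_0$ of $\Omega/v$ there is an embedding $\iota$ of the real closure of $\FF(\Omega_1)$ into that of $\FF(\Omega_0)$, such that all distinct $x,y\in\Omega_0\setminus v$ satisfy
\begin{equation}\label{eq:schur}
s_{xy}-s_{xv}s_{yv}\,=\,s'_{xy}\sqrt{(1-s_{xv}^2)(1-s_{yv}^2)}.
\end{equation}
Here $s'$ is the block diagonal matrix with the blocks $\iota(s(\Omega_1))$.
\end{lemma}

\begin{proof}
By \eqref{eq:components}, the set $\Omega_0\setminus v$ is a union of components of $\Omega/v$. For a code $c$ of such a component $\Omega_1$ with $|\Omega_1|\geq2$, let $\iota(c)$ be a code of $\Omega_0$ for the function $c(\Sigma/v)$. If a set $U$ with $|U|\leq b$ forces a property in $\Omega/v$, then $U\cup v$ forces the same property of $\Sigma/v$ in $\Omega$. By \eqref{eq:star}, the map $\iota$ preserves the four relations and their negations. So it induces an embedding of ordered fields, and this extends to the real closures.

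Fix the signs $[xy],[xv],[yv],[xy|v]$. Then \eqref{eq:schur} is a first-order condition on the four elements $r_{xy},r_{xv},r_{yv},(s'_{xy})^2$ of $\FF(\Omega_0)$. By quantifier elimination for real closed fields \cite{BCR}, it is equivalent to a quantifier-free formula $\Phi$ that depends only on the four signs. Apply the transfer principle to $\Phi$. We may require that $\Sigma$ realizes the pattern on $\{x,y,v\}$, and that the four codes have the values $\rho_{xy}^2,\rho_{xv}^2,\rho_{yv}^2,\rho_{xy|v}^2$. For the last code this follows from the definition of $\iota$ if $x,y$ lie in one component of $\Omega/v$, and from $[xy|v]=0$ otherwise. For these real values, \eqref{eq:schur} is the usual formula for the partial correlation $\rho_{xy|v}$.
\end{proof}

\begin{theorem}\label{thm:closed}
The pattern on every finite subset of a $k$-closed system is realizable.
\end{theorem}

\begin{proof}
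We show that, for each finite subset $A$ of a component $\Omega_0$, the submatrix $s_A$ is positive definite and has the given signs. We use induction on $|A|$, for all $k$-closed systems at once. The case $|A|\leq1$ is trivial.

Let $v\in A$. By \eqref{eq:schur}, the Schur complement of $v$ in $s_A$ is a positive rescaling of $s'_{A\setminus v}$. By induction, each block of $s'_{A\setminus v}$ is positive definite and has the signs prescribed by $\Omega/v$. By \eqref{eq:components}, applied to $\Omega/v$, the same is true of the whole matrix $s'_{A\setminus v}$. So $s_A$ is positive definite, and its minor $a_{ij|K}$ has the sign $[ij|K]$ whenever $v\in K$. Since $v$ was arbitrary, only the case $K=\emptyset$ remains, and this holds by the definition of $s$.

We have realized the pattern on $A$ over a real closed field. By Tarski's principle \cite{BCR}, it is realizable over $\RR$. For a set that meets several components we take a block diagonal matrix and use \eqref{eq:components}.
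\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:glue} and induction on $r$, realizable patterns lie in $\cO_k^r$ and realizable gaussoids lie in $\cZ_k^r$, for all $r$. The converses follow from Lemma~\ref{lem:closure} and Theorem~\ref{thm:closed}.
\end{proof}

\section{The Role of Signs}\label{s:signs}

Signs provided the ordering of the field $\FF(\Omega_0)$. Without them, finitely many rules cannot exclude that $-1$ is a very long sum of squares. We combine this observation with Boege's encoding of incidence geometry in gaussoids \cite{Binc}.

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
For a field $F$, consider the symmetric matrices over $F[[\epsilon]]$ that are congruent to the identity modulo $\epsilon$. Their principal minors are units, so their zero sets are gaussoids \cite[\S 2]{BDKS}. Let $\mathcal{N}(F)$ be the class of these gaussoids. Our matrices are closed under principal submatrices, Schur complements and the construction \eqref{eq:glue}. Thus $\mathcal{N}(F)$ is closed under minors, and each member has a gluing in $\mathcal{N}(F)$ along every subset.

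We claim that there is a number $n$ such that $\mathcal{N}(F)\subseteq\cU_k$ whenever $-1$ is not a sum of $n$ squares in $F$. Suppose not. There are finitely many gaussoids on at most $k$ elements, so a single non-realizable $\cG$ lies in $\mathcal{N}(F_n)$ for all $n\geq1$, where $-1$ is not a sum of $n$ squares in $F_n$. Comparing terms of lowest order shows that $-1$ is not a sum of $n$ squares in $F_n((\epsilon))$ either. The characteristic is not two, so the principal minors, being congruent to $1$ modulo $\epsilon$, are squares. Hence a nonprincipal ultraproduct of the fields $F_n((\epsilon))$ is formally real, and over it $\cG$ is the zero set of a symmetric matrix whose principal minors are nonzero squares. This matrix is positive definite over a real closure. By Tarski's principle $\cG$ is realizable, a contradiction. The claim follows, and for such $F$ induction on $r$ gives $\mathcal{N}(F)\subseteq\cU_k^\omega$.

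Pfister \cite{Pfi} showed that every power of two occurs, for some field, as the least number of squares with sum $-1$. So we may choose an infinite field $F$ as above in which some equation $1+x_1^2+\cdots+x_m^2=0$ has a solution. Von Staudt's constructions \cite[\S 5.6]{RG} turn this solution into a finite configuration of points $p$ and lines $\ell$ in the projective plane over $F$, whose incidences and non-incidences occur over a field only if the equation is solvable there. In particular they do not occur over $\RR$. We may assume that each point misses some line and each line misses some point.

Index a symmetric matrix by the points, the lines and $E=\{1,2,3\}$. Put $1$ on the diagonal, put $\epsilon p_i$ and $\epsilon\ell_i$ in the positions $(p,i)$ and $(\ell,i)$ and their transposes, and put $0$ elsewhere. Here $p_i$ and $\ell_i$ are homogeneous coordinates. Then $a_{p\ell}=0$ and $a_{p\ell|E}=-\epsilon^2\sum_ip_i\ell_i$. Suppose a real positive definite $\Sigma$ had the same zero set. Then $\Sigma_{pE}\Sigma_E^{-1}\Sigma_{E\ell}$ would vanish exactly for the incident pairs. The vectors $\Sigma_{pE}$ and $\Sigma_E^{-1}\Sigma_{E\ell}$ would reproduce the configuration over $\RR$. So this member of $\mathcal{N}(F)$ is not realizable.
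\end{proof}

Two quantitative questions remain open. The first asks whether the axioms of \cite{BDKS} can themselves serve as the finite list in Theorem~\ref{thm:main}.

\begin{problem}
What is the least $k$ for which Theorem~\ref{thm:main} holds? Is it $3$?
\end{problem}

\begin{problem}
Fix such a $k$, and let $r(n)$ be the least $r$ for which every pattern in $\cO_k^r$ on $n$ elements is realizable. How does $r(n)$ grow?
\end{problem}

\end{document}
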